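\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\av}{\mathrm{av}}

\begin{document}
\title[A characterization of certain symplectic orbifolds]
{A characterization of certain symplectic orbifolds by their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification} (2020): Primary 14J42, Secondary 53C26}

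\begin{abstract}
We show that the dimension of a singular stratum of an irreducible symplectic
orbifold is at most the number of independent invariant cubic forms on its
normal space, unless the local group has exponent two. We deduce that in
dimension at least six only eight singularities can occur in codimension at
most four, and that one singular point can force an orbifold to be a quotient
of a torus or of a power of a K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

A Kummer surface can be recognized by counting its singular points.

\begin{proposition}[Nikulin \cite{Ni}]\label{kum}
A K3 surface with sixteen nodes is the quotient of a complex torus by $\pm1$.
\end{proposition}

Nagai \cite{Na} found a counterpart in dimension four. Suppose that a projective
irreducible symplectic fourfold contracts a prime divisor $E$ onto a surface,
with general fibre $\mathbb P^1$. If $E$ is $2$-divisible and $E^4=192$, then
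the fourfold is the Hilbert square of a K3 surface. The main step is to show
that the target of the contraction is covered by a product of two K3 surfaces.
Both results thus answer cases of one question: \emph{which singularities force
a symplectic orbifold to be covered by a torus or a product?}

For manifolds, the Global Torelli Theorem which motivated \cite{Na} is now known
\cite{V3}. So are numerical characterizations of the deformation type of Hilbert
schemes in dimension $4$ \cite{DHMV} and in dimension at least $20$ \cite{FWZ}.
A classification for $b_2\geqslant5$ has been announced in \cite{JS}. For
orbifolds, whose study goes back to Fujiki \cite{F}, there is a Torelli theorem
\cite{Me} but no classification. Fu and Menet \cite{FM} bounded the Betti numbers
and the singularities of fourfolds with isolated singular points. Here we study
the non-isolated singularities, in every dimension and with no assumption
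on $b_2$.

\begin{definition}
A \emph{symplectic orbifold} is a connected compact K\"ahler space $Y$ of
dimension $2n$ with quotient singularities, together with a holomorphic
symplectic form $\sigma$ on its smooth locus. We call it
\begin{enumerate}[{\rm (i)}]
\item \emph{primitive} if every holomorphic $2$-form on the smooth locus is a
multiple of $\sigma$;
\item \emph{irreducible} if its universal orbifold covering is compact and
primitive.
\end{enumerate}
Equivalently, $Y$ is irreducible if its Ricci-flat metrics have holonomy
$\Sp(n)$ \cite{C}. We allow a finite orbifold fundamental group. Thus the
quotient of an irreducible symplectic manifold by a finite group of symplectic
automorphisms is irreducible.
\end{definition}

\begin{example}\label{ex}
Let $S$ be a K3 surface with a rational double point $\C^2/\Gamma$. For
$n\geqslant2$ the orbifold $\Sym^n(S)$ is primitive but not irreducible. It has
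points with local model $\C^{2n-2m}\times\Sym^m(\C^2/\Gamma)$ for all
$m\leqslant n$. The Hilbert--Chow contractions of Hilbert schemes and of
generalized Kummer varieties give similar examples with $\Gamma=1$.
\end{example}

Our main result shows that irreducible orbifolds have much less freedom. If $G$
is a subgroup of the local group at $y\in Y$, we write $\Sigma$ for the fixed
suborbifold of $G$ through $y$ (see the Notation below) and $N$ for its normal
bundle.

\begin{theorem}\label{main}
Let $Y$ be an irreducible symplectic orbifold and $G\neq1$ a subgroup of the
local group at $y$. Put $k=\dim(S^3N_y^\vee)^G$.
\begin{enumerate}[{\rm (i)}]
\item If $G$ has an element of order at least $3$, then $\dim\Sigma\leqslant k$.
\item If $k=0$ and $\dim\Sigma>0$, then the restricted holonomy group of $N$ is
$\Sp(k_1)\times\dots\times\Sp(k_l)$ with $l\geqslant1$. It acts on $N_y$ by the
sum of the standard representations and a trivial one.
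\end{enumerate}
\end{theorem}

For instance, if some element of $G$ acts as $-1$ on $N_y$, then either $G$ is an
elementary abelian $2$-group or $\Sigma$ is a point, whatever the codimension.
The theorem applies in particular to finite groups of symplectic automorphisms of
irreducible symplectic manifolds of any deformation type. In small codimension
the method leaves a short list.

\begin{theorem}\label{list}
Let $Y$ be an irreducible symplectic orbifold of dimension $2n\geqslant6$. Outside
a closed analytic subset of codimension at least $6$, every singular point of $Y$
has the form $\C^{2n-4}\times\C^4/G$, where $G$ is one of the following eight
groups:
\begin{enumerate}[{\rm (i)}]
\item $\{\pm1\}\times\{1\}$, $\{\pm1\}\times\{\pm1\}$, or the diagonal
$\{\pm1\}$, acting on $\C^2\times\C^2$;
\item the cyclic group generated by $\diag(\zeta,\zeta^{-1},\zeta^2,\zeta^{-2})$,
where $\zeta$ has order $3$, $4$, $5$ or $6$;
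\item $\mathfrak S_3$, acting by twice its two-dimensional irreducible
representation.
\end{enumerate}
\end{theorem}

We also obtain a partial converse of Example \ref{ex}. Unlike Proposition
\ref{kum} and Nagai's theorem, it involves a single point and no numerical
condition.

\begin{theorem}\label{char}
Let $Y$ be a primitive symplectic orbifold of dimension $2n$ with a point of the
form $\C^{2n-2m}\times\Sym^m(\C^2/\Gamma)$, where $\Gamma\subset\SL_2(\C)$ is
finite. Assume one of the following:
\[
m\geqslant6;\qquad m\geqslant3\text{ and }\Gamma\neq1;\qquad
m\geqslant2\text{ and }|\Gamma|\geqslant4 .
\]
Then $Y$ is the quotient by a finite symplectic group of a complex torus or of
$S^n$, where $S$ is a K3 surface with at most rational double points.
\end{theorem}

\begin{remark}
Equality can hold in Theorem \ref{main}(i). Let $\varphi$ be a symplectic group
automorphism of order $r=3$ or $4$ of an abelian surface $A$. The free orbits of
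$\varphi$ sweep out a fixed surface in the generalized Kummer variety of
dimension $2r-2$. For $r=3$ we have $\dim\Sigma=k=2$. For $r=4$ we get the cyclic
group of order $4$ in Theorem \ref{list}. The one of order $3$ arises in the same
way from $\Hilb^3$ of a K3 surface.

Theorem \ref{char} fails for $m=2$ and $\Gamma=\{\pm1\}$. Let the dihedral group
$D$ of order $8$ act symplectically on a smooth K3 surface $S$. A fixed point of
the cyclic subgroup of order $4$ has a $D$-orbit of length two. At the
corresponding point, the irreducible orbifold $\Hilb^2(S)/D$ has local model
$\Sym^2(\C^2/\pm1)$.
\end{remark}

\begin{remark}
These results fall short of a classification of symplectic orbifolds, and they do
not decide whether manifolds with $b_2\leqslant4$ exist. The method gives no
information at isolated fixed points and no bound on $\dim\Sigma$ for groups of
exponent two. We do not claim that all eight groups in Theorem \ref{list} occur.
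\end{remark}

The proof uses the Jacobi identity for the curvature of a hyperk\"ahler metric,
which underlies the Rozansky--Witten invariants \cite{RW,K}. Along $\Sigma$ it
relates the curvature of $N$ to a $(0,1)$-form with values in the invariant
cubics. If there are too few cubics, this form vanishes along a parallel
foliation of $\Sigma$. A positivity argument then makes a part of $N$ flat along
the leaves, and a deformation argument in the manner of Verbitsky \cite{V1,V2}
shows that this is impossible. The quartic identity which appears when $k=0$ is
the ``fundamental identity'' of Gaiotto and Witten \cite{GW}. The algebra behind
Theorem \ref{main}(ii) is a form of the known special position of
$\mathfrak{osp}(1|2k)$ among Lie superalgebras (cf.\ \cite{DH}).

\medskip
\noindent\emph{Notation.}
Forms, bundles, coverings and fundamental groups are taken in the orbifold sense.
We fix a hyperk\"ahler metric on $Y$ \cite{C}. The holomorphic tangent bundle $T$
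has a parallel antilinear map $j$ with $j^2=-1$ and $\sigma(\xi,j\xi)=|\xi|^2$.
We extend $j$ multiplicatively to polynomials on $T$. The fibrewise Poisson
bracket is normalized by $\{t,jt\}=|t|^2$ for linear forms $t$. The quadratic
forms fixed by $j$ are called \emph{real}. They are the forms
$q_X(v)=\sigma(Xv,v)$ with $X$ in the compact Lie algebra $\mathfrak{sp}(n)$.

The curvature $R$ defines a $(0,1)$-form $\rho$ with values in $S^3T^\vee$, by
$\rho(\bar\xi)(v)=\sigma(R(v,\bar\xi)v,v)$. It has the following properties
\cite{RW,K,HS}:
\begin{equation}\label{curv}
\rho(\overline{j\xi})=j\rho(\bar\xi),\qquad \bar\partial\rho=0,\qquad
\{\rho,\rho\}\text{ is $\bar\partial$-exact}.
\end{equation}
A primitive of $\{\rho,\rho\}$ is a constant multiple of $\nabla^{1,0}\rho$.
These are therefore local identities, and they hold on orbifolds.

Write $Y=P/\Sp(n)$, where $P$ is the compact manifold of quaternionic unitary
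frames. A frame $p$ over $y$ embeds $G$ in $\Sp(n)$. We define $\Sigma$ as the
quotient of the component of $P^G$ through $p$ by its stabilizer in the
centralizer of $G$. It is a compact hyperk\"ahler orbifold, possibly ineffective,
with a totally geodesic immersion in $Y$ which is injective on local groups. The
group $G$ acts on $T|_\Sigma=T_\Sigma\oplus N$ by parallel automorphisms, and
$T_\Sigma$ is the invariant part. Sorting by degree in the normal variables, we
write
\[
\rho|_\Sigma=\rho_0+\rho_2+\rho_3 .
\]
There is no term of degree one, because $\rho|_\Sigma$ is $G$-invariant. Here
$\rho_0$ is the curvature of $\Sigma$. The form $\rho_2$, with values in
$T_\Sigma^\vee\otimes(S^2N^\vee)^G$, is the curvature of $N$ up to a constant.
The form $\rho_3$ has values in the bundle $(S^3N^\vee)^G$ of rank $k$. All three
are $\bar\partial$-closed.

\section{Geometry of $\Sigma$}

Let $h$ be a field of $j$-invariant Hermitian forms on the tangent bundle of a
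compact hyperk\"ahler orbifold. We denote by $h^{\av}$ its $L^2$-projection to the
space of parallel ones. This section is devoted to the following statement.

\begin{proposition}\label{P1}
Let $Y$ be irreducible and $0<\dim\Sigma<\dim Y$. Put
\[
h_\Sigma(\xi)=|\rho_2(\bar\xi)|^2+|\rho_3(\bar\xi)|^2\qquad(\xi\in T_\Sigma).
\]
Then $h_\Sigma^{\av}$ is positive definite.
\end{proposition}

We shall apply the decomposition theorem to $\Sigma$.

\begin{theorem}[Campana \cite{C}]\label{dec}
An effective compact hyperk\"ahler orbifold has a finite covering which is the
Riemannian and holomorphic product of a flat torus and of compact simply connected
orbifolds $Z_i$ of dimension $2e_i$ and holonomy $\Sp(e_i)$.
\end{theorem}

This reduces Proposition \ref{P1} to the case of a flat normal bundle.

\begin{proposition}\label{flat}
Let $Z$ be a compact simply connected hyperk\"ahler orbifold, and $Z\to Y$ a
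hyperk\"ahler immersion which is injective on local groups. Assume that
$0<\dim Z<\dim Y$ and that the normal bundle is flat. Then $Y$ is not irreducible.
\end{proposition}

For the reduction we need some properties of $h^{\av}$. Let $\hat h$ be the
$(0,2)$-form determined by $\hat h(\bar\xi,\overline{j\xi})=h(\xi)$. In dimension
$2d$, the form $\hat h^d$ vanishes exactly where $h$ is degenerate.

\begin{lemma}\label{mean}
Let $h$ be semipositive, on a compact hyperk\"ahler orbifold of dimension $2d$.
\begin{enumerate}[{\rm (i)}]
\item The form $h^{\av}$ is semipositive. On a parallel $j$-stable subbundle $K$,
$h$ vanishes identically if and only if $h^{\av}$ does.
\item Suppose that $\bar\partial\hat h=0$. Then $h\mapsto h^{\av}$ commutes with
restriction to compact immersed hyperk\"ahler suborbifolds. If $\hat h^d=0$, then
$h^{\av}$ is degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
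By definition $\int\tr(h|_K)=\int\tr(h^{\av}|_K)$ for every such $K$. The
eigenbundles of $h^{\av}$ are parallel and $j$-stable, so (i) follows.

By the Bochner principle, a $(0,p)$-form is harmonic if and only if it is
parallel. Hence $\widehat{h^{\av}}$ is the unique parallel form in the Dolbeault
class of $\hat h$. Powers of parallel forms are parallel, and so are their
restrictions to totally geodesic suborbifolds. This proves (ii).
\end{proof}

The bundle $S^3T^\vee$ inherits a parallel symplectic form from $\sigma$. Let
$\rho'$ be the component of $\rho$, or of $\rho|_\Sigma$, in a parallel $j$-stable
subbundle. By \eqref{curv}, the form $h(\xi)=|\rho'(\bar\xi)|^2$ satisfies
\begin{equation}\label{theta}
\hat h=\tfrac12\,\sigma(\rho'\wedge\rho').
\end{equation}
So $\hat h$ is $\bar\partial$-closed. For $\rho'=\rho$ this is the form studied by
Hitchin and Sawon \cite{HS}.

\begin{proof}[Proof of Proposition \ref{flat} $\Rightarrow$ Proposition \ref{P1}]
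Since $Y$ has holonomy $\Sp(n)$, the average of $|\rho|^2$ on $Y$ is a positive
multiple of the metric. By Lemma \ref{mean}(ii) the same is true of
$(|\rho_0|^2)^{\av}+h_\Sigma^{\av}$ on $\Sigma$.

Suppose that $K=\ker h_\Sigma^{\av}$ is non-zero. After a finite covering of
$\Sigma$, the underlying effective orbifold is a product as in Theorem \ref{dec}.
The parallel subbundle $K$ is the sum of some of the $T_{Z_i}$ and a subbundle
tangent to the torus. On the torus directions $\rho_0$ vanishes, so
$h_\Sigma^{\av}$ is positive there. Hence $K$ contains some $T_{Z_i}$.

A general leaf of $T_{Z_i}$ is a compact orbifold whose effective quotient $Z_i$ is
simply connected. Its fundamental group is therefore finite. Let $Z$ be its
universal covering. The normal bundle of $Z$ in $\Sigma$ is flat. So is $N|_Z$,
since $\rho_2$ vanishes on $K$ by Lemma \ref{mean}(i). This contradicts
Proposition \ref{flat}.
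\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
The normal bundle is trivial, since $Z$ is simply connected. In particular the
local groups of $Z$ act trivially on the normal spaces, and $Z$ is effective. Let
$U$ be a small neighbourhood of the zero section in the normal bundle, with the
hyperk\"ahler structure pulled back by the exponential map. Linearizing the local
groups, we see that $U$ is locally the product of $Z$ and a ball. Thus $Z$ is a
local complete intersection in the complex space $U$, with trivial normal sheaf.

As $H^1(Z,\mathcal O_Z)=0$, the Douady space of $U$ is smooth at $[Z]$, and its
tangent space is the space of constant normal fields. The universal family
therefore maps isomorphically onto a neighbourhood of $Z$. After shrinking $U$ we
get a proper holomorphic submersion of orbifolds $f=(f_1,\dots,f_c)$ from $U$ to a
ball, with connected fibres $Z_t$ and $Z_0=Z$.

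Let $\omega_I$ be the K\"ahler form, $\omega_J$ that of a second complex structure
of the hyperk\"ahler triple, and $s=\dim Z$. Since $Z_t$ is homologous to $Z$,
\[
\int_{Z_t}\omega_J^s=\int_Z\omega_J^s=\int_Z\omega_I^s=\int_{Z_t}\omega_I^s
=s!\operatorname{vol}(Z_t).
\]
By the equality case of Wirtinger's inequality, $Z_t$ is complex for $J$ as well
(cf.\ \cite{V1}). So the tangent spaces of the fibres are quaternionic. Their
orthogonal complements are also quaternionic, and are spanned by the Hamiltonian
fields of the $f_i$. The Poisson brackets of the $f_i$ are constant on the compact
fibres, so this second distribution is integrable.

Submanifolds of a hyperk\"ahler manifold with quaternionic tangent spaces are
totally geodesic. Thus $U$ has two orthogonal complementary totally geodesic
foliations, and is locally a Riemannian product. The metric is real analytic, so
its local holonomy is the restricted holonomy of the smooth locus of $Y$. That
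group is therefore not $\Sp(n)$.
\end{proof}

\section{Conclusion of the proofs}

We first extract an integral formula from the Jacobi identity. Let
$\xi\in T_\Sigma$, and write $\rho_2(\bar\xi)=\sum_a t_ap_a$, where $(t_a)$ is a
unitary basis of $T_\Sigma^\vee$ and $p_a\in(S^2N^\vee)^G$. Splitting each $p_a$
into real and imaginary parts gives
\begin{equation}\label{squares}
Q(\xi):=\sum_a p_a\cdot jp_a=\sum_\alpha q_{X_\alpha}^2\ \in S^4N^\vee .
\end{equation}
The $X_\alpha$ lie in the compact Lie algebra $\mathfrak{sp}(N)$ and commute with
$G$. They span the same space as the real and imaginary parts of the curvature
operators $R(\,\cdot\,,\bar\xi)$ of $N$.

On polynomials we use the Hermitian product for which monomials in unitary
coordinates are orthogonal and $|z_1^{a_1}z_2^{a_2}\cdots|^2=a_1!\,a_2!\cdots$.

\begin{lemma}\label{jac}
Let $K\subset T_\Sigma$ be a parallel $j$-stable subbundle and $u$ a parallel
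section of $S^4N^\vee$. Then
\[
\int_\Sigma\ \sum_\xi\bigl\langle\, Q(\xi)+\{\rho_3(\bar\xi),j\rho_3(\bar\xi)\},
\ u\,\bigr\rangle=0,
\]
where $\xi$ runs through a unitary basis of $K$ at each point.
\end{lemma}

\begin{proof}
Along $\Sigma$ the Poisson bracket is the sum of a tangential and a normal bracket.
The component of $\{\rho,\rho\}|_\Sigma$ in $S^4N^\vee$ is the tangential bracket of
$\rho_2$ with itself plus $\{\rho_3,\rho_3\}$. By \eqref{curv} it is
$\bar\partial$-exact, and its value on $(\bar\xi,\overline{j\xi})$ is
$2Q(\xi)+2\{\rho_3(\bar\xi),j\rho_3(\bar\xi)\}$. Pairing with $u$ gives an exact
scalar $(0,2)$-form. This form is $L^2$-orthogonal to the component of $\bar\sigma$
along $K$, which is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $g\in G$ have order at least $3$, and suppose that $\dim\Sigma=2d>k$. Put
$h=|\rho_3|^2$. Locally $\rho_3$ is given by $k$ scalar $1$-forms, and by
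\eqref{theta} the form $\hat h^d$ has degree $2d$ in them. Hence $\hat h^d=0$. By
Lemma \ref{mean}, the parallel subbundle $K=\ker h^{\av}$ is non-zero and
\begin{equation}\label{van}
\rho_3(\bar\xi)=0\qquad(\xi\in K).
\end{equation}

The endomorphism $L=g-g^{-1}$ is a parallel section of $\mathfrak{sp}(N)$. We apply
Lemma \ref{jac} with $u=q_L^2$. Any $X\in\mathfrak{sp}(N)$ commuting with $g$ lies
in a common Cartan subalgebra with $L$. So in suitable unitary symplectic
coordinates
\[
q_X=\sqrt{-1}\sum x_az_aw_a,\qquad q_L=\sqrt{-1}\sum y_az_aw_a,
\]
with $x_a,y_a$ real. Then
\[
\langle q_X^2,q_L^2\rangle=4\sum_a x_a^2y_a^2+4\sum_{a<b}x_ay_ax_by_b
=2\sum_a x_a^2y_a^2+2\Bigl(\sum_a x_ay_a\Bigr)^2 .
\]
This is non-negative, and is zero only if $XL=0$. By \eqref{squares}, \eqref{van}
and Lemma \ref{jac}, all the $X_\alpha$ attached to a vector $\xi\in K$ vanish on
$N'=\operatorname{im}L$. Together with \eqref{van}, this shows that for $\xi\in K$
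the cubic $\rho(\bar\xi)$ does not involve the variables of $N'$.

Let $\Sigma'$ be the fixed suborbifold of $g^2$ through $y$. There is a
hyperk\"ahler immersion $\Sigma\to\Sigma'$, and the normal bundle of $\Sigma'$ in $Y$
pulls back to $N'$. Since $g^2\neq1$, we have $0<\dim\Sigma'<\dim Y$. We have just
seen that $h_{\Sigma'}|_\Sigma$ vanishes on $K$. But its average is positive definite
by Proposition \ref{P1} and Lemma \ref{mean}(ii). This contradicts Lemma
\ref{mean}(i).

(ii) Now $\rho_3=0$. Let $\mathfrak h$ be the holonomy algebra of $N$. It is non-zero
by Proposition \ref{P1}. Reduce the frame bundle of $N$ to the closure $H$ of the
holonomy group. Sum the semipositive tensors $\sum_\alpha X_\alpha\otimes X_\alpha$
over a unitary basis of $T_\Sigma$, and integrate over this compact bundle. The result
can be written as $\sum_\beta X_\beta\otimes X_\beta$, where the $X_\beta$ span
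$\mathfrak h$ by the Ambrose--Singer theorem. The quartic $\sum_\beta q_{X_\beta}^2$
is $H$-invariant. It is also orthogonal to all $H$-invariant quartics, by Lemma
\ref{jac} with $K=T_\Sigma$. Hence it is zero. Evaluating its polarization on
$(v,v,jv,jv)$ gives
\[
\sum_\beta|\sigma(X_\beta v,v)|^2=2\sum_\beta|\langle X_\beta v,v\rangle|^2
\qquad(v\in N_y).
\]

Let $v\neq0$ be a weight vector of weight $\lambda\neq0$. The right side is positive,
so the linear form $X\mapsto\sigma(Xv,v)$ on $\mathfrak h_\C$ is non-zero. It vanishes
on all weight spaces except that of weight $-2\lambda$. Thus $2\lambda$ is a root.
Moreover, for a root vector $X$ of weight $-2\lambda$, the quadratic form
$\sigma(Xv,v)$ has no non-trivial zero on the weight space of $\lambda$. That space is
therefore a line.

It follows that the centre of $\mathfrak h$ acts trivially, and so is zero. The only
roots divisible by $2$ in the weight lattice are the long roots of factors of type
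$C_{k_i}$, $k_i\geqslant1$. Hence every non-trivial irreducible summand of $N_y$ is the
standard representation of such a factor, and occurs once. As $\mathfrak h$ acts
faithfully, the assertion follows.
\end{proof}

Theorem \ref{list} needs one more application of Lemma \ref{jac}.

\begin{lemma}\label{seven}
Let $Y$ be irreducible and $G=\langle g\rangle$. Suppose that $g$ acts on $N_y$ by
$\diag(\zeta,\zeta^{-1},\zeta^2,\zeta^{-2})$, where $\zeta$ has order at least $7$.
Then $\Sigma$ is a point.
\end{lemma}

\begin{proof}
Choose unitary coordinates $z_1,z_2$ and $w_i=jz_i$ on $N$, on which $g$ acts by
$\zeta^i$ and $\zeta^{-i}$ respectively. The products $m_i=z_iw_i$ are global parallel
sections, and they span the invariant quadrics. The invariant cubics are spanned by
$z_1^2w_2$ and $w_1^2z_2$. Writing $\rho_3(\bar\xi)=az_1^2w_2+bw_1^2z_2$, we find
\begin{align*}
\{\rho_3(\bar\xi),j\rho_3(\bar\xi)\}&=(|a|^2+|b|^2)(m_1^2-4m_1m_2),\\
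Q(\xi)&=-\sum_\alpha(x_{\alpha1}m_1+x_{\alpha2}m_2)^2,
\end{align*}
with $x_{\alpha i}$ real. Apply Lemma \ref{jac} with $K=T_\Sigma$. The choice $u=m_2^2$
gives $x_{\alpha2}=0$ everywhere. Then $u=m_1m_2$ gives $a=b=0$, and finally $u=m_1^2$
gives $x_{\alpha1}=0$. Thus $h_\Sigma=0$, and Proposition \ref{P1} forces
$\dim\Sigma=0$.
\end{proof}

By a \emph{reflection} we mean an element $s$ of a local group with
$\operatorname{rank}(s-1)=2$.

\begin{proof}[Proof of Theorem \ref{list}]
We remove the points whose local group has a fixed space of codimension at least $6$.
At any other point the local group $G$ acts faithfully on a factor $\C^4$ and trivially
on $\C^{2n-4}$, which is non-zero.

\begin{claim}
Every reflection in $G$ has order $2$. Every element of order at least $3$ acts on
$\C^4$ as in (ii) of the theorem.
\end{claim}

A reflection has at most two independent invariant cubics on its normal space, and its
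fixed locus has dimension at least $4$. So the first assertion follows from Theorem
\ref{main}(i). Let $g$ have order at least $3$, with eigenvalues $a^{\pm1},b^{\pm1}$
on $\C^4$. Then $a,b\neq1$, and $g$ has an invariant cubic by Theorem \ref{main}(i).
Up to interchanging $a$ and $b$, either $b=a^{\pm2}$ or $b^3=1$. In the second case the
first assertion, applied to $g^3$ and $g^2$, gives $a^3=\pm1$ and $a\neq-1$. Then again
$b=a^{\pm2}$. Lemma \ref{seven} completes the proof of the claim.

If $G$ contains $-1$, it has no invariant cubic, so it has exponent two. Its joint
eigenspaces are symplectic, and $G$ is as in (i).

Assume that $-1\notin G$. Then all involutions are reflections, and no two distinct ones
commute, since their product would be $-1$. A Sylow $2$-subgroup thus has at most one
involution and exponent at most $4$. It is therefore cyclic or quaternion of order $8$.
By the claim, an element of order $4$ acts as $-1$ on the plane fixed by its square.
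This excludes the quaternion group. The elements of order $p=3$ or $5$ fix no non-zero
vector, so $G$ contains no $(\mathbb Z/p)^2$. It also has no element of order $p^2$.
Hence $|G|$ divides $60$ and all Sylow subgroups are cyclic. In particular the Sylow
subgroup for the largest prime divisor is normal.

Suppose that $g\in G$ has order $5$. There are no elements of order $10$ or $15$, so
either $G=\langle g\rangle$ or some involution inverts $g$. Such an involution would
exchange the eigenlines of $\zeta$ and $\zeta^{-1}$. This is impossible, since the only
involution in $\SL_2(\C)$ is $-1$.

It remains to consider the case where $|G|$ divides $12$. If $|G|=12$, then $G$ is
generated by an element $g$ of order $3$ and an element $s$ of order $4$ which inverts
it. On the plane fixed by the central element $s^2$, the element $s$ acts as $-1$ and
$g$ has order $3$. So $s$ cannot invert $g$. Therefore $G$ is cyclic or $\mathfrak S_3$,
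and the claim determines its action.
\end{proof}

Finally we prove the characterization.

\begin{proof}[Proof of Theorem \ref{char}]
Apply Theorem \ref{dec} to $Y$. The component of $\sigma$ along the torus descends to
$Y$, and so does its component along each $\pi_1(Y)$-orbit of the factors $Z_i$. Since
$Y$ is primitive, it is either a quotient of a torus or has universal covering $Z^l$,
with $Z$ of holonomy $\Sp(e)$. If $e=1$, then $Z$ is a K3 surface with at most rational
double points. So it suffices to exclude $e\geqslant2$.

The local group at the given point is the wreath product $W=\Gamma\wr\mathfrak S_m$.
It permutes the tangent spaces of the $l$ factors, which have dimension at least $4$.
A reflection must therefore preserve each of them, and it acts non-trivially on exactly
one. Two reflections which do not commute act on the same factor. Now $W$ is generated by
the transpositions $(i,i+1)$ and the first copy of $\Gamma$, and these reflections are
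connected by chains of non-commuting pairs. Hence $W$ acts on a single factor.

The corresponding deck transformations induce a finite group of symplectic automorphisms
of this factor $Z$. The quotient is an irreducible symplectic orbifold of dimension $2e$
with a local group containing $W$. We have $e\geqslant m-1$, and $e\geqslant m$ if
$\Gamma\neq1$. Every $\Gamma$ with $|\Gamma|\geqslant4$ has an element of order at least
$4$. So in each case we can choose a subgroup $G\subset W$ as follows.
\[
\begin{array}{l|l|l|c}
\text{Case} & G & \dim\Sigma & k\\ \hline
\Gamma=1,\ m\geqslant6 & \mathfrak S_3 & 2e-4\geqslant6 & 4\\
|\Gamma|=2,\ m\geqslant3 & \Gamma\wr\mathfrak S_2 & 2e-4\geqslant2 & 0\\
|\Gamma|=3,\ m\geqslant3 & \Gamma & 2e-2\geqslant4 & 2\\
|\Gamma|\geqslant4,\ m\geqslant2 & \Gamma & 2e-2\geqslant2 & 0
\end{array}
\]
In the first row the invariant cubics are the four polarizations of the cubic invariant
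of the two-dimensional representation. In every row $G$ has an element of order at least
$3$ and $\dim\Sigma>k$, contrary to Theorem \ref{main}(i).
\end{proof}

\end{document}
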